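\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Gn}{\mathbb G_n}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Efficiency at Ties without Margin Conditions:\\
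A Subgradient Theory for Optimal-Value Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop an efficiency theory for optimal values at laws where the optimizer is not unique and regular estimators do not exist. The efficient influence function is replaced by the subgradient of smallest norm. Its variance limits the precision of every locally valid lower confidence bound and of every estimator that is regular from one side. Our main result is that this bound can be attained without any margin condition. Under a uniform entropy bound, a single variance-penalized estimator gives a lower confidence bound that is valid uniformly over all laws. The same estimator is efficient at every law, outside a set of sample sizes that can be made arbitrarily sparse. This exception is necessary. In a randomized trial, some estimator is efficient at every law and along all sample sizes if and only if the policy class is finite. For marginal-integral functionals, the bound equals that of Xu and Guo for separately observed treatments. For correlated scores, such as those of Balke--Pearl bounds, it can be strictly larger, and attaining their smaller variance then drives local coverage to zero. We attain the bound for these functionals without knowing the margin exponent or the learning rate and without rank conditions on the covariance.
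\end{abstract}

\section{Introduction}\label{sec:intro}

Many parameters are the best value within a family of simpler parameters. An optimal treatment value is the largest mean outcome over a class of policies. A sharp lower bound on a partially identified effect is often the largest of many valid bounds. The value of a stochastic program is the best expected payoff over a set of decisions. We call these targets \emph{optimal-value functionals} and write
\[
\Psi(P)=\sup_{\lambda\in\Lambda}V_P(\lambda),
\]
where each $V_P(\lambda)$ is pathwise differentiable with influence function $\phi_\lambda$. Randomizing over decisions does not change the supremum, so we take $\Lambda$ convex and $V_P$ affine.

When optimizers with different influence functions are tied, $\Psi$ has no pathwise derivative and no regular estimator \citep{HP2012}. Valid procedures exist \citep{LvdL2016,SLS2020,WCAS2025}, but the convolution theorem cannot rank them, and \citet{WCAS2025} asked for a theory that can. Such a theory must say how precise a valid procedure can be, and at which laws that precision can be reached.

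\citet{XG2025,XG2026} gave an answer for marginal-integral functionals, which average a pointwise maximum over covariates. They minimize variance within the class of robust asymptotically linear unbiased (RALU) estimators, and they identify the minimum with a convolution bound for submodels that preserve ties. Their class depends on a declared grouping of the nuisance functions and on exact unbiasedness identities. Their attaining estimators assume a margin condition, which bounds the probability of near ties. They leave open a locally uniform version of the bound, the removal of exact robustness, and attainment when the covariance rank is unstable.

We replace the robustness requirement by validity of the resulting inference. The bound is then the value of the variational problem
\begin{equation}\label{eq:var}
\sigma_*^2(P)=\lim_{\epsilon\downarrow0}\ \inf\bigl\{\Var_P(\phi_\lambda):\lambda\in\Lambda,\ V_P(\lambda)\ge\Psi(P)-\epsilon\bigr\}.
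\end{equation}
This is the squared norm of the smallest subgradient $\phi^*$ of $\Psi$ at $P$. It depends only on the target, the model and the law.

The main difficulty is attainment. An efficient estimator must mix exactly tied decisions, because mixing lowers the variance. It must not mix nearly tied decisions, because that creates bias. The data cannot separate the two cases, and margin conditions are the usual way to make the second case rare. We show that they are not needed. Our estimator maximizes the empirical value minus $s_n$ times the empirical variance, where $s_n$ is slightly larger than $n^{-1/2}$. Its bias is at most $2s_n\{q(s_n)-q(2s_n)\}$ up to negligible terms, where $q$ is a bounded monotone function determined by $P$. The increments of $q$ over successive scales are summable. Near ties can therefore cause a first-order bias at only very few scales, whatever the law.

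Our contributions are as follows.
\begin{enumerate}[wide=0pt,label={\textup{(\roman*)}},itemsep=3pt]
\item The normal law with variance $\sigma_*^2$ is an efficiency bound for all locally valid lower confidence bounds, and for all estimators that are regular from one side (Theorem~\ref{thm:lower}). Asymptotic linearity and robustness are not assumed.
\item One estimator yields uniformly valid lower bounds and attains the efficiency bound at every law, outside an arbitrarily sparse set of sample sizes (Theorem~\ref{thm:main}). For a Vapnik--Chervonenkis (VC) policy class in a randomized trial with bounded outcomes, this requires no assumption on the law (Theorem~\ref{thm:trial}).
\item The exceptional set can be removed if and only if the policy class is finite (Theorems~\ref{thm:trial} and~\ref{thm:baire}).
\item For marginal-integral functionals we compute the bound and show when signed weights invalidate local inference (Proposition~\ref{prop:mi}). We attain the bound with general learners and without rank conditions (Theorem~\ref{thm:mi}).
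\end{enumerate}

For restricted policy classes, the closest work is \citet{WBS2026}. They obtain asymptotically normal inference without a margin or uniqueness condition, even from adaptive experiments, but their subject is validity rather than efficiency. Their result builds on the $o_P(n^{-1/2})$ regret bound of \citet{LC2020}, whose localization argument we also use. \citet{CLRS2025} maximize a simultaneous lower confidence band over policies. Their guarantee involves the smallest standard error among optimal policies, multiplied by critical values for a supremum. \citet{JLS2023} use the one-sided validity of any feasible dual solution to bound partially identified effects. To our knowledge, no earlier estimator attains an efficiency bound at ties for an infinite policy class without a margin condition.

Several tools come from other literatures. Variance penalties appear in \citet{MP2009} and \citet{DN2019}. \citet{Gafarov2019} regularizes a linear program to obtain normal limits, and selection of a minimum-norm solution by a vanishing quadratic penalty is classical \citep{Brezis1973}. Using monotonicity to control most scales is familiar in analysis \citep{Struwe1988}. Our lower bound adapts the one-sided testing arguments of \citet{Rieder2000} and \citet{AK2018}, and takes the form of the spread inequality of \citet{Klaassen2023}. \citet{MM2007} use Baire category for pointwise lower bounds, as we do in Theorem~\ref{thm:baire}. Local minimax theory \citep{Fang2014,TK2024} studies a different criterion, the worst risk over a whole neighbourhood.

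Section~\ref{sec:setup} defines the targets and the efficient subgradient, and Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:attain} constructs the estimator. Sections~\ref{sec:policy} and~\ref{sec:mi} treat policy classes and marginal-integral functionals, and Section~\ref{sec:disc} discusses the scope. All proofs follow the main text.

We observe i.i.d.\ $O_1,\dots,O_n$ with law $P\in\cP$ and empirical measure $\Pn$, and we put $\Gn=\sqrt n(\Pn-P)$. The symbols $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(P)$, and $L^2_0(P)$ is its mean-zero subspace. We write $\sigma^2(f)$ and $\widehat\sigma^2(f)$ for the variances of $f$ under $P$ and $\Pn$. The standard normal distribution function is $\Phi$, and $z=\Phi^{-1}(1-\alpha)$ for a fixed $\alpha\in(0,1/2]$. An \emph{octave} is a set of sample sizes $I_j=\{2^j,\dots,2^{j+1}-1\}$, $j\ge0$. Outer probabilities are used where needed.

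\section{Setup}\label{sec:setup}

\subsection{Optimal-value structure}

\begin{definition}[Optimal-value structure]\label{def:ov}
An \emph{optimal-value structure} for $\Psi:\cP\to\R$ at $P$ consists of a convex set $\Lambda$ and the following objects.
\begin{enumerate}[wide=0pt,label={(OV\arabic*)},itemsep=2pt]
\item For each $Q\in\cP$, a bounded affine map $V_Q:\Lambda\to\R$ with $\Psi(Q)=\sup_\lambda V_Q(\lambda)$.
\item An affine map $\lambda\mapsto\phi_\lambda\in L^2_0(P)$ with $\sup_\lambda\|\phi_\lambda\|<\infty$.
\item A linear space $\cT\subseteq L^2_0(P)$ whose closure contains every $\phi_\lambda$. Each $h\in\cT$ is the score at $t=0$ of a path $P_{t,h}\in\cP$ through $P$ that is differentiable in quadratic mean, and
\[
\sup_\lambda\bigl|V_{P_{t,h}}(\lambda)-V_P(\lambda)-t\ip{\phi_\lambda}{h}\bigr|=o(t)\qquad(t\downarrow0).
\]
\end{enumerate}
\end{definition}

\begin{example}[Suprema of expectations]\label{ex:sup}
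Let $\cP$ contain all laws on the sample space and let $\Psi(P)=\sup_{f\in\cF}Pf$ for a uniformly bounded class $\cF$. Take $\Lambda$ to be the convex hull of $\cF$ and $\phi_f=f-Pf$. Condition (OV3) holds for the paths $(1+th)\,dP$ with bounded mean-zero $h$. This covers stochastic programs and intersection bounds for means.
\end{example}

\begin{example}[Policy values and marginal integrals]\label{ex:branch}
Let $O=(X,A,Y)$, where $A$ takes finitely many values and $Y$ lies in a unit cube. Put $\mu_a(x)=\E[Y\mid X=x,A=a]$ and $\pi_a(x)=P(A=a\mid X=x)$. The model contains all laws with $\pi_a\ge\epsilon_0>0$, or all laws with one such known propensity. For known bounded coefficients $c_j,c_{ja}$ and $j\le J$, define the branches and their doubly robust scores by
\[
u_j=c_j+\sum_a c_{ja}^\top\mu_a,\qquad
\varphi_j(O)=u_j(X)+\frac{c_{jA}(X)^\top\{Y-\mu_A(X)\}}{\pi_A(X)}.
\]
Let $\Lambda$ be a convex set of measurable maps from covariates to the probability simplex in $\R^J$. Set
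\[
V_P(\lambda)=\E[\lambda(X)^\top u(X)],\qquad\phi_\lambda=\lambda(X)^\top\varphi(O)-V_P(\lambda).
\]
Treatment values correspond to $u_j=\mu_j$. For Balke--Pearl bounds, $A$ is the instrument and $Y$ is the vector of cell indicators \citep{Levis2025}.

If $\widehat\varphi_j$ is computed from working values $(\widehat\mu,\widehat\pi)$, then
\begin{equation}\label{eq:dr}
\E[\widehat\varphi_j\mid X]-u_j=\sum_a(1-\pi_a/\widehat\pi_a)\,c_{ja}^\top(\widehat\mu_a-\mu_a).
\end{equation}
Let $\cT$ consist of the bounded mean-zero $h$ with $\E[h\mid X,A]=\E[h\mid X]$. It contains every $\phi_\lambda$. The path $(1+th)\,dP$ preserves the propensity, so \eqref{eq:dr} gives $V_{P_{t,h}}(\lambda)=P_{t,h}(\lambda^\top\varphi)$. Thus (OV3) holds with no remainder.
\end{example}

\subsection{The efficient subgradient}

Write $R(\lambda)=\Psi(P)-V_P(\lambda)\ge0$ for the regret. The \emph{subdifferential} is
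\[
\partial\Psi(P)=\bigcap_{\epsilon>0}\operatorname{cl}\{\phi_\lambda:R(\lambda)\le\epsilon\},
\]
with closures in $L^2(P)$. The \emph{efficient subgradient} $\phi^*$ is its element of smallest norm, and $\sigma_*=\|\phi^*\|$. For $s>0$ define
\begin{equation}\label{eq:q}
q(s)=\inf_\lambda\bigl\{R(\lambda)/s+\|\phi_\lambda\|^2\bigr\},\qquad
\cE_s(\lambda)=R(\lambda)+s\|\phi_\lambda\|^2-s\,q(s)\ge0.
\end{equation}
Thus $\cE_s$ is the suboptimality of $\lambda$ for the penalized value $V_P(\lambda)-s\|\phi_\lambda\|^2$.

\begin{proposition}[Subgradients and the penalized value]\label{prop:geom}
Under Definition~\ref{def:ov}, the following hold.
\begin{enumerate}[wide=0pt,label={\textup{(\roman*)}},itemsep=2pt]
\item The set $\partial\Psi(P)$ is nonempty, convex and weakly compact, and \eqref{eq:var} holds. For $h\in\cT$,
\[
\lim_{t\downarrow0}\frac{\Psi(P_{t,h})-\Psi(P)}{t}=\dot\Psi(h):=\max_{\phi\in\partial\Psi(P)}\ip\phi h.
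\]
\item The function $q$ is nonnegative and nonincreasing, and $q(s)\uparrow\sigma_*^2$ as $s\downarrow0$. If $s_k\to0$ and $\cE_{s_k}(\lambda_k)/s_k\to0$, then $\|\phi_{\lambda_k}-\phi^*\|\to0$.
\item For every $\lambda\in\Lambda$ and $s>0$,
\begin{equation}\label{eq:key}
R(\lambda)\le2s\{q(s)-q(2s)\}+2\cE_s(\lambda).
\end{equation}
\end{enumerate}
\end{proposition}

Proposition~\ref{prop:geom} shows that $\partial\Psi(P)$ is determined by the directional derivative, and hence does not depend on how $\Psi$ is written as a supremum. Inequality~\eqref{eq:key} drives the attainment results. A direct comparison would bound the regret by a multiple of $s\{\sigma_*^2-q(s)\}$, where the difference in braces may tend to zero arbitrarily slowly. The inequality replaces that difference by a single increment of $q$.

\section{The efficiency bound for valid procedures}\label{sec:lower}

Let $P_{n,h}$ be the law of $n$ observations from $P_{n^{-1/2},h}$, and put $\Psi_{n,h}=\Psi(P_{n^{-1/2},h})$. Regularity is impossible at a tie, but its one-sided form is possible.

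\begin{definition}[Local validity and subregularity]
A statistic $L_n$ is a \emph{locally valid lower bound} at $P$ if $\limsup_nP_{n,h}(L_n>\Psi_{n,h})\le\alpha$ for every $h\in\cT$. An estimator $T_n$ is \emph{subregular} at $P$ if $\sqrt n\{T_n-\Psi(P)\}$ converges under $P$ to a distribution function $F$, and
\[
\limsup_nP_{n,h}\bigl\{\sqrt n(T_n-\Psi_{n,h})>y\bigr\}\le1-F(y)
\]
for every $h\in\cT$ and every continuity point $y$ of $F$.
\end{definition}

The lower limit of any uniformly valid confidence interval is locally valid. Subregularity says that lower bounds calibrated at $P$ keep their coverage under local alternatives. It allows non-normal limits. In Example~\ref{ex:sup} with a Donsker class, the delta method \citep{Shapiro1991,CCR2020} gives the plug-in estimator the local limit
\[
\sup_{\phi\in\partial\Psi(P)}\{G(\phi)+\ip\phi h\}-\dot\Psi(h)\ \le\ \sup_{\phi\in\partial\Psi(P)}G(\phi),
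\]
where $G$ is the Brownian bridge. The plug-in estimator is therefore subregular.

\begin{theorem}[Efficiency bound]\label{thm:lower}
Assume Definition~\ref{def:ov} and $\sigma_*>0$.
\begin{enumerate}[wide=0pt,label={\textup{(\roman*)}},itemsep=2pt]
\item Every locally valid lower bound satisfies, for all $x\ge0$,
\begin{equation}\label{eq:envelope}
\limsup_nP\bigl[\sqrt n\{\Psi(P)-L_n\}\le x\bigr]\le\Phi(x/\sigma_*-z).
\end{equation}
\item The limit $F$ of every subregular estimator satisfies
\[
F^{-1}(v)-F^{-1}(u)\ge\sigma_*\{\Phi^{-1}(v)-\Phi^{-1}(u)\},\qquad0<u<v<1.
\]
Its variance is at least $\sigma_*^2$. Equality of the variances holds if and only if $\sqrt n\{T_n-\Psi(P)\}=\Gn\phi^*+c+o_P(1)$ for a constant $c$.
\item Suppose $\sqrt n\{T_n-\Psi(P)\}=\Gn\phi+o_P(1)$ with $\phi$ in the closure of $\cT$. If $\phi\in\partial\Psi(P)$, then $T_n$ is subregular. Otherwise, for every constant $c$,
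\[
\inf_{h\in\cT}\ \limsup_nP_{n,h}\bigl(T_n-c/\sqrt n\le\Psi_{n,h}\bigr)=0.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:lower} compares normal and non-normal procedures with one benchmark. In view of part~(ii), we call $T_n$ \emph{efficient} at $P$ if
\begin{equation}\label{eq:eff}
\sqrt n\{T_n-\Psi(P)\}=\Gn\phi^*+o_P(1).
\end{equation}
The Wald lower bound of an efficient estimator gives equality in~\eqref{eq:envelope}.

The bound also has a minimax meaning. In both examples $\phi^*\in\cT$, and $\Psi$ is differentiable with gradient $\phi^*$ along the half-line of scores $-c\phi^*$, $c\ge0$. By the local minimax theorem for cones \citep[Theorem~25.21]{vdV1998}, no estimator of any kind has maximal risk below that of $N(0,\sigma_*^2)$ on this half-line.

\section{Attainment without a margin condition}\label{sec:attain}

\subsection{The variance-penalized estimator}

We allow the scores and the set of candidate decisions to be learned from a pilot sample. In Example~\ref{ex:sup} no pilot is needed.

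\begin{assumption}[Fitted scores]\label{ass:fit}
A pilot sample, independent of $O_1,\dots,O_n$, determines a nonempty convex set $\Lambda_n\subseteq\Lambda$ and functions $\widehat f_\lambda$, $\lambda\in\Lambda_n$, that are affine in $\lambda$. The class $\cF_n=\{\widehat f_\lambda\}$ is bounded by $B$. Each of its members is a pointwise limit of a sequence from one countable subclass, which depends measurably on the pilot. Its covering numbers satisfy
\begin{equation}\label{eq:entropy}
\sup_Q\log N(\epsilon,\cF_n,L^2(Q))\le K\epsilon^{-2\nu},\qquad0<\epsilon<B.
\end{equation}
The constants $B$, $K$ and $\nu\in(0,1)$ depend on neither $n$ nor the pilot.
\end{assumption}

Condition~\eqref{eq:entropy} holds for the convex hull of any bounded class with uniformly polynomial covering numbers \citep[Theorem~2.6.9]{VW1996}. In particular, it holds for mixtures over a bounded VC class.

Choose a nondecreasing sequence $b_n\to\infty$ with $b_1=1$ and $b_nn^{-1/4}$ nonincreasing. One choice is $b_n=1+\log(1+\frac14\log n)$, which has order $\log\log n$. Arbitrarily slower choices exist. Put $s_n=b_n/\sqrt n$ and $\eta_n=1/\log(1+b_n)$. Let $\widehat\lambda$ be a measurable maximizer, to within $1/n$, of the concave criterion
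\begin{equation}\label{eq:crit}
\Pn\widehat f_\lambda-s_n\widehat\sigma^2(\widehat f_\lambda),\qquad\lambda\in\Lambda_n.
\end{equation}
The estimator, its estimated standard deviation and the lower bound are
\[
T_n=\Pn\widehat f_{\widehat\lambda},\qquad
\widehat\sigma_n=\widehat\sigma(\widehat f_{\widehat\lambda}),\qquad
L_n=T_n-\frac{z\widehat\sigma_n+\eta_n}{\sqrt n}.
\]
The same observations select and evaluate $\widehat\lambda$. The vanishing term $\eta_n$ protects against degenerate variances.

\subsection{Validity and efficiency}

The pilot contributes a bias, a score error and an approximation error:
\[
r_n=\sup_{\lambda\in\Lambda_n}|P\widehat f_\lambda-V_P(\lambda)|,\qquad
\rho_n=\sup_{\lambda\in\Lambda_n}\|\widehat f_\lambda-P\widehat f_\lambda-\phi_\lambda\|,\qquad
\delta_n=\inf_{\lambda\in\Lambda_n}\cE_{s_n}(\lambda).
\]
In Example~\ref{ex:sup} with $\Lambda_n=\Lambda$ and $\widehat f_f=f$, all three are zero at every law.

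\begin{theorem}[Uniform validity and margin-free efficiency]\label{thm:main}
Assume Definition~\ref{def:ov} at the laws considered, and Assumption~\ref{ass:fit}.
\begin{enumerate}[wide=0pt,label={\textup{(\roman*)}},itemsep=2pt]
\item If $\sqrt n\,r_n/\eta_n\to0$ in probability uniformly over $\cP_0\subseteq\cP$, then
\[
\limsup_n\ \sup_{P\in\cP_0}P\{L_n>\Psi(P)\}\le\alpha.
\]
\item At every $P$ where $\sqrt n(r_n+\delta_n)+b_n\rho_n=o_P(1)$, we have $\widehat\sigma_n\to\sigma_*$ in probability and
\begin{equation}\label{eq:expansion}
\bigl|\sqrt n\{T_n-\Psi(P)\}-\Gn\phi^*\bigr|\le2b_n\{q(s_n)-q(2s_n)\}+o_P(1).
\end{equation}
\item At each such $P$ there is a nonrandom set $\cN_P$ of sample sizes such that \eqref{eq:eff} holds as $n\to\infty$ outside $\cN_P$. For every $N$, the set $\cN_P\cap[1,N]$ meets at most $9\sigma_*^2b_N^2$ octaves. If $b_n\{\sigma_*^2-q(2s_n)\}\to0$, then \eqref{eq:eff} holds along all $n$.
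\item For every $\epsilon>0$ there is a constant $b=b(\epsilon,B,K,\nu)$ with the following property. If $s_n=b/\sqrt n$ is used instead, then at every $P$ where $\sqrt n(r_n+\delta_n)+\rho_n=o_P(1)$,
\[
\limsup_nP\Bigl[\bigl|\sqrt n\{T_n-\Psi(P)\}-\Gn\phi^*\bigr|>\epsilon\Bigr]\le\epsilon.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} makes no assumption about the set of optimizers, the gap to other decisions, or the rank of any covariance. The supremum need not be attained. There are about $\log_2N$ octaves up to $N$. With the choice of $b_n$ above, only $O\{(\log\log N)^2\}$ of them contain an exceptional size, and slower choices make this count grow as slowly as one wishes. Outside them, $L_n$ gives equality in~\eqref{eq:envelope} and the two-sided Wald interval has asymptotically exact coverage, provided $\sigma_*>0$. At exceptional sizes $L_n$ remains valid but may be conservative.

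The theorem also explains what a margin condition does. It supplies a rate for $q(s)\uparrow\sigma_*^2$, and an extremely slow rate already removes the exceptional set. Part~(iv) gives the alternative of approximate efficiency along all sample sizes.

\section{Policy classes and the exact scope of attainment}\label{sec:policy}

Consider a randomized trial with $X\in\R^k$, treatments $A\in\{1,\dots,J\}$, known probabilities $\pi_a(x)\ge\epsilon_0$, and outcome $Y\in[0,1]$. The model $\cP$ contains all such laws. For a class $\Pi$ of measurable policies $d:\R^k\to\{1,\dots,J\}$, the target is
\[
\Psi(P)=\sup_{d\in\Pi}\E[\mu_{d(X)}(X)].
\]
This is Example~\ref{ex:branch} with $\Lambda$ the set of finite mixtures of policies in $\Pi$. We call $\Pi$ a \emph{VC policy class} if the sets $\{d=j\}$, $d\in\Pi$, form a VC class for each $j$, and every policy is a pointwise limit of a sequence from one countable subclass of $\Pi$.

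No regression estimator has a guaranteed rate over all laws, so Theorem~\ref{thm:main} does not apply directly. We avoid rate conditions by refitting the regressions only rarely.

\begin{theorem}[Efficiency at every law]\label{thm:trial}
Let $\Pi$ be a VC policy class and let $\omega_N\to\infty$ be any sequence. There are an estimator $T_n$, a lower bound $L_n$ and an integer $N_0$ with the following properties.
\begin{enumerate}[wide=0pt,label={\textup{(\roman*)}},itemsep=2pt]
\item $\limsup_n\sup_{P\in\cP}P\{L_n>\Psi(P)\}\le\alpha$.
\item For every $P\in\cP$, we have $\sqrt n(T_n-L_n)\to z\sigma_*$ in probability, and \eqref{eq:eff} holds outside a nonrandom set $\cN_P$. For every $N\ge N_0$, the set $\cN_P\cap[1,N]$ meets at most $\omega_N$ octaves.
\item If $\Pi$ is finite, then \eqref{eq:eff} holds at every $P\in\cP$ along all $n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:trial} covers threshold rules, linear rules and trees of bounded depth, with arbitrary covariate distributions and measurable regressions. The gain from mixing can be large. Suppose there are two equally likely treatments with the same constant mean and the same constant variance $v$, and $\Pi$ contains both constant rules. Every policy is then optimal. Evaluating any deterministic policy gives variance $2v$, whereas $\sigma_*^2=v$.

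The exceptional set is a property of the problem and not of our construction.

\begin{theorem}[Necessity of exceptional sample sizes]\label{thm:baire}
Let $\Pi$ be any infinite class of measurable policies. Suppose that, for every $P\in\cP$, an estimator $T_n$ satisfies \eqref{eq:eff} along some subsequence, which may depend on $P$. Then there is a law $P\in\cP$ at which $\sqrt n\,|T_n-\Psi(P)|\to\infty$ in probability along a subsequence.
\end{theorem}

Theorems~\ref{thm:trial} and~\ref{thm:baire} show that an estimator efficient at every law along all sample sizes exists if and only if $\Pi$ is finite. For an infinite VC class, the number of exceptional octaves can be made to grow at any prescribed rate, however slow, but it cannot be finite at every law.

\section{Marginal-integral functionals}\label{sec:mi}

\subsection{The closed-form bound}

Now let $\Lambda$ in Example~\ref{ex:branch} contain all measurable maps into the simplex. Then $\Psi(P)=\E[\bar u(X)]$ with $\bar u=\max_ju_j$. Let $\cA^*(x)$ be the set of maximizing branches, and let $\Delta_+(x)=\min_{j\notin\cA^*(x)}\{\bar u(x)-u_j(x)\}$, with $\min\varnothing=\infty$. Write $\Gamma(x)$ for the conditional covariance matrix of $\varphi$ given $X=x$. For a nonempty set $S$ of branches, let $\mathbb S(S)$ be the set of probability vectors supported on $S$.

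\begin{proposition}[Simplex-constrained variance]\label{prop:mi}
At every law,
\begin{equation}\label{eq:mi}
\sigma_*^2=\Var\{\bar u(X)\}+\E\Bigl[\min_{w\in\mathbb S(\cA^*(X))}w^\top\Gamma(X)w\Bigr].
\end{equation}
Moreover, $0\le\sigma_*^2-q(s)\le C\,P(\Delta_+\le Cs)$ for a constant $C$ depending only on the model bounds.
\end{proposition}

For separately observed treatments with positive outcome variances $\sigma_a^2(x)$, the matrix $\Gamma$ is diagonal and the inner minimum is $(\sum_{a\in\cA^*}\pi_a/\sigma_a^2)^{-1}$. This is the RALU bound. It therefore applies to all the procedures of Theorem~\ref{thm:lower}.

For correlated scores, \citet{XG2026} minimize over signed weights that sum to one, and the two programs can differ. For two tied branches with
$\Gamma=v\bigl(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\bigr)$,
signed weights give $v/2$ and probability weights give $v$. When the programs differ with positive probability, the signed influence function has norm below $\sigma_*$, so it is not a subgradient. By Theorem~\ref{thm:lower}(iii), its Wald lower bound then has local coverage arbitrarily close to zero. This does not contradict their results, which concern a fixed law and perturbations that preserve ties. It is relevant to their Balke--Pearl analysis, where some fitted weights are negative.

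\subsection{Attainment with general learners}

The unrestricted class is too large for~\eqref{eq:entropy}, so we let the pilot propose candidates. Suppose it provides regressions $\widehat\mu_a$ in the unit cube, propensities $\widehat\pi_a\ge\epsilon_0/2$, branch estimates $\widehat u$, and a symmetric matrix function $\widehat\Gamma$. Put $\widehat f_\lambda=\lambda^\top\widehat\varphi$, with $\widehat\varphi$ as in~\eqref{eq:dr}. Fix a measurable minimizer $\widehat w(x,S)$ of $w^\top\widehat\Gamma(x)w$ over $\mathbb S(S)$. For each tolerance $t\ge0$ define
\[
\widehat\cA_t(x)=\{j:\widehat u_j(x)\ge\max_l\widehat u_l(x)-t\},\qquad
\lambda_t(x)=\widehat w\bigl(x,\widehat\cA_t(x)\bigr).
\]
Let $\widetilde\lambda(x)$ be a measurable maximizer of $w^\top\widehat u(x)-s_nw^\top\widehat\Gamma(x)w$ over the full simplex. Take $\Lambda_n$ to be the convex hull of $\widetilde\lambda$ and all the $\lambda_t$. The criterion~\eqref{eq:crit} then chooses a mixture of tolerances from the data.

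Write $e(x)=\max_{j,l}|(\widehat u_j-\widehat u_l)(x)-(u_j-u_l)(x)|$ for the error in the contrasts. Below, $\|\cdot\|_p$ is the $L^p(P_X)$ norm of the largest absolute entry.

\begin{theorem}[Attainment for marginal-integral functionals]\label{thm:mi}
The construction satisfies Assumption~\ref{ass:fit}, and $r_n\le C\|\widehat\mu-\mu\|_2\|\widehat\pi-\pi\|_2$. Suppose $b_n=n^{o(1)}$ and
\begin{equation}\label{eq:nuis}
\sqrt n\,\|\widehat\mu-\mu\|_2\|\widehat\pi-\pi\|_2
+b_n\bigl(\|\widehat\mu-\mu\|_2+\|\widehat\pi-\pi\|_2+\|\widehat\Gamma-\Gamma\|_1\bigr)=o_P(1).
\end{equation}
\begin{enumerate}[wide=0pt,label={\textup{(\roman*)}},itemsep=2pt]
\item Suppose $P(\Delta_+\le t)\le Ct^\gamma$ for some $\gamma>0$ and all $t>0$. Suppose also that, for some $p\in[1,\infty]$,
\begin{equation}\label{eq:rate}
\|e\|_p^{\,p(1+\gamma)/(p+\gamma)}=o_P(n^{-1/2}),
\end{equation}
where the exponent is $1+\gamma$ if $p=\infty$. Then $T_n$ is efficient along all $n$.
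\item Suppose instead that $n\|e\|_2^2=o_P(b_n)$ and that the eigenvalues of $\Gamma(X)$ are at least $c_0>0$. Then the conclusions of Theorem~\ref{thm:main}(ii)--(iii) hold, with no margin condition.
\end{enumerate}
\end{theorem}

The cases $p=2$, $3$ and $\infty$ of~\eqref{eq:rate} correspond to the rates required by \citet{WCAS2025}, \citet{XG2025} and \citet{XG2026}, respectively. Theorem~\ref{thm:mi} covers them with one estimator that does not use $p$, $\gamma$ or the learning rate. The binary procedure of \citet{XG2025} also avoids knowledge of $\gamma$. Part~(i) allows any finite number of correlated branches and places no condition on the rank of $\Gamma$. The cost is that~\eqref{eq:nuis} asks for the arbitrarily slow rate $1/b_n$ in place of consistency. Part~(ii) applies to root-$n$ consistent regressions, with any amount of mass near ties.

With a known propensity, $r_n=0$, and $L_n$ is uniformly valid however poor the learners are. The pilot may be a vanishing fraction of the sample. For the expansion in part~(i), one may instead cross-fit over a fixed number of folds, since every fold has the same influence function.

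\section{Discussion}\label{sec:disc}

At a tie, the subdifferential takes the place of the gradient. Its elements are the influence functions compatible with valid one-sided inference, and its smallest element is efficient. For classes of moderate complexity, margin conditions are not needed to reach this bound. Their role is to exclude a sparse set of sample sizes, and for infinite policy classes some such set must remain if the law is unrestricted.

The results have limits. Uniform validity is one-sided, and the two-sided Wald interval is justified only pointwise. The upper bound for a minimum, such as a Balke--Pearl upper endpoint, follows by a change of sign. The attainment theorems assume bounded scores, which excludes unrestricted continuous treatments. For unrestricted policies learned at nonparametric rates, Theorem~\ref{thm:mi} still uses a margin condition. Finally, we have not studied the finite-sample choice of $b_n$.

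\clearpage
\part*{Proofs}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

Section~\ref{s:geom} proves the geometric facts and counts exceptional scales. Section~\ref{s:lower} proves the lower bound. Sections~\ref{s:main}--\ref{s:mi} prove the attainment and impossibility results.

\section{The penalized value and its increments}\label{s:geom}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
The sets $\operatorname{cl}\{\phi_\lambda:R(\lambda)\le\epsilon\}$ are nonempty, closed, convex and bounded, hence weakly compact. They are nested, so their intersection is nonempty, convex and weakly compact. It has a unique element of smallest norm. We use two consequences.
\begin{enumerate}[wide=0pt,label={(\alph*)},itemsep=1pt]
\item Each $\phi\in\partial\Psi(P)$ is the norm limit of a sequence $\phi_{\lambda_k}$ with $R(\lambda_k)\to0$.
\item If $R(\lambda_k)\to0$, every weak cluster point of $\phi_{\lambda_k}$ lies in $\partial\Psi(P)$. Hence $\liminf\|\phi_{\lambda_k}\|\ge\sigma_*$. If also $\limsup\|\phi_{\lambda_k}\|\le\sigma_*$, the only cluster point is $\phi^*$, and the convergence is in norm.
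\end{enumerate}
These facts give~\eqref{eq:var}. By (OV3),
\[
\{\Psi(P_{t,h})-\Psi(P)\}/t=\sup_\lambda\{\ip{\phi_\lambda}h-R(\lambda)/t\}+o(1).
\]
By (a), the supremum is at least $\dot\Psi(h)$. Its near-maximizers have regret $O(t)$, so by (b) its upper limit is at most $\dot\Psi(h)$. This proves (i).

Since $R\ge0$, the function $q$ is nonnegative and nonincreasing, and (a) gives $q\le\sigma_*^2$. If $s_k\to0$ and $\cE_{s_k}(\lambda_k)=o(s_k)$, then
\[
R(\lambda_k)/s_k+\|\phi_{\lambda_k}\|^2=q(s_k)+o(1)\le\sigma_*^2+o(1).
\]
By (b), $\phi_{\lambda_k}\to\phi^*$, and the display gives $q(s_k)\to\sigma_*^2$. Such $\lambda_k$ exist for every sequence $s_k\to0$, which proves (ii). Part (iii) follows from $\cE_{2s}\ge0$ and the identity
\[
2\cE_s(\lambda)-\cE_{2s}(\lambda)=R(\lambda)-2s\{q(s)-q(2s)\}.\qedhere
\]
\end{proof}

\begin{lemma}[Counting scales]\label{lem:count}
Let $g:(0,\infty)\to[0,v]$ be nonincreasing. Then
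\[
\sum_{j\ge0}\ \max_{n\in I_j}\{g(s_n)-g(2s_n)\}\le9v.
\]
Consequently, the set of $n\le N$ with $g(s_n)-g(2s_n)>b_n^{-2}$ meets at most $9vb_N^2$ octaves.
\end{lemma}

\begin{proof}
Since $s_n=(b_nn^{-1/4})n^{-1/4}$, the sequence $s_n$ decreases and $s_{16n}\le s_n/2$. Put $g_j=g(s_{2^j})$, which is nondecreasing in $j$. For $j\ge4$ and $n\in I_j$ we have $s_n\ge s_{2^{j+1}}$ and $2s_n\le s_{2^{j-4}}$. The $j$th term is thus at most $g_{j+1}-g_{j-4}$, and these differences sum to at most $5v$. The first four terms sum to at most $4v$. Each octave counted in the last assertion contributes more than $b_N^{-2}$ to the sum.
\end{proof}

\section{The lower bound}\label{s:lower}

We use local asymptotic normality \citep[Lemma~25.14]{vdV1998}: under $P$,
\[
\log(dP_{n,h}/dP^n)=\Gn h-\tfrac12\|h\|^2+o_P(1).
\]

\begin{lemma}[Change of measure]\label{lem:transfer}
Let $S_n$ be statistics and let $y\in\R$. Suppose that
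$\limsup_nP_{n,h}\{\sqrt n(S_n-\Psi_{n,h})>y\}\le\beta$ for every $h\in\cT$. Put $W_n=\sqrt n\{S_n-\Psi(P)\}$. Let $(W,Z)$ be a subsequential limit under $P$ of $(W_n,\Gn\phi^*)$ in $[-\infty,\infty]\times\R$. For $x>0$ put $\ell_x=\exp\{-xZ/\sigma_*^2-x^2/(2\sigma_*^2)\}$. Then
\begin{equation}\label{eq:transfer}
\E[\ell_x\1\{W>y-x\}]\le\beta,\qquad
\Pr(W>y-x)\le\Phi\{\Phi^{-1}(\beta)+x/\sigma_*\}.
\end{equation}
\end{lemma}

\begin{proof}
The minimum-norm property gives $\ip\phi{\phi^*}\ge\sigma_*^2$ for all $\phi\in\partial\Psi(P)$. Hence $h_0=-x\phi^*/\sigma_*^2$ satisfies $\dot\Psi(h_0)=-x$. The support function $\dot\Psi$ is Lipschitz on $L^2(P)$, and $h_0$ lies in the closure of $\cT$.

Fix $\epsilon,M>0$ and take $h\in\cT$ so close to $h_0$ that $\dot\Psi(h)<-x+\epsilon$. For large $n$, the event $E_n=\{W_n>y-x+\epsilon\}$ implies $\sqrt n(S_n-\Psi_{n,h})>y$. Moreover,
\[
P_{n,h}(E_n)\ge\E_P\bigl[\1_{E_n}\min(dP_{n,h}/dP^n,M)\bigr].
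\]
The map $u\mapsto\min(e^u,M)$ is bounded and $M$-Lipschitz, and $\E|\Gn(h-h_0)|\le\|h-h_0\|$. Local asymptotic normality and the portmanteau theorem give
\[
\beta\ge\E\bigl[\min(\ell_x,M)\1\{W>y-x+\epsilon\}\bigr]
-M\bigl(\|h-h_0\|+\tfrac12\bigl|\|h\|^2-\|h_0\|^2\bigr|\bigr).
\]
Let $h\to h_0$, then $M\to\infty$ and $\epsilon\downarrow0$. This proves the first inequality. Since $Z\sim N(0,\sigma_*^2)$, the variable $\ell_x$ is the likelihood ratio for a shift of $x/\sigma_*$ standard deviations. The Neyman--Pearson lemma gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (i), pass to a subsequence along which the upper limit is attained and $(W_n,\Gn\phi^*)$ converges, with $S_n=L_n$. Apply Lemma~\ref{lem:transfer} with $y=0$ and $\beta=\alpha$. For every $x'>x$, the upper limit is at most
\[
\Pr(W\ge-x)\le\Pr(W>-x')\le\Phi(x'/\sigma_*-z).
\]
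Let $x'\downarrow x$.

For (ii), apply the lemma with $S_n=T_n$ and $\beta=1-F(y)$ at each continuity point $y$. The second inequality in~\eqref{eq:transfer} becomes
\[
\Phi^{-1}\{F(y)\}\le\Phi^{-1}\{F(y-x)\}+x/\sigma_*.
\]
If $y>F^{-1}(v)$ and $y-x<F^{-1}(u)$, this gives $\Phi^{-1}(v)-\Phi^{-1}(u)\le x/\sigma_*$. Let $x$ decrease to $F^{-1}(v)-F^{-1}(u)$.

Suppose now that $\E W^2<\infty$. The first inequality in~\eqref{eq:transfer} says that the law of $W+x$ under the density $\ell_x$ is stochastically no larger than $F$. Hence $\E[\ell_xW]+x\le\E W$. As $x\downarrow0$, we have $(\ell_x-1)/x\to-Z/\sigma_*^2$ in $L^2$, so $\E[WZ]\ge\sigma_*^2$. Therefore
\[
\Var(W-Z)\le\Var(W)-\sigma_*^2.
\]
This proves the variance bound. If equality holds in that bound, then $W-Z=\E W$ almost surely for every subsequential limit, which is the stated expansion. The converse is immediate.

For (iii), Le Cam's third lemma shows that under $P_{n,h}$,
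\[
\sqrt n(T_n-\Psi_{n,h})\Rightarrow N\bigl(\ip\phi h-\dot\Psi(h),\|\phi\|^2\bigr).
\]
If $\phi\in\partial\Psi(P)$, the mean is never positive, so $T_n$ is subregular. Otherwise, separate $\phi$ from $\partial\Psi(P)$ within the closure of $\cT$. By density, some $h\in\cT$ makes the mean positive. Multiplying $h$ by a large constant makes the mean arbitrarily large.
\end{proof}

\section{Validity and attainment}\label{s:main}

Let $\cF$ be a fixed convex class satisfying the conditions on $\cF_n$ in Assumption~\ref{ass:fit}. Let $1\le b\le n^{1/4}$ and $s=b/\sqrt n$. Put
\[
H(f)=Pf-s\sigma^2(f),\qquad\cE^{\cF}(f)=\sup_{\cF}H-H(f).
\]
Let $\widehat f$ maximize $\Pn f-s\widehat\sigma^2(f)$ to within $1/n$. Choose a nonrandom $f_\circ\in\cF$ with $\cE^{\cF}(f_\circ)\le1/n$.

\begin{lemma}[Stability]\label{lem:stable}
Define
\[
\xi_n=|\Gn(\widehat f-f_\circ)|+|\widehat\sigma(\widehat f)-\sigma(f_\circ)|+\sqrt n\,\cE^{\cF}(\widehat f).
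\]
For every $\epsilon>0$ there is $M=M(\epsilon,B,K,\nu)$ such that $P\{\xi_n>Mb^{-(1-\nu)/2}\}\le\epsilon$, for all $P$, $n$, $b$ and $\cF$ as above.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $(B,K,\nu)$. Put
\[
U=\sup_f|\Gn f|,\qquad U'=\sqrt n\sup_f|\widehat\sigma^2(f)-\sigma^2(f)|.
\]
The expected supremum of $|\Gn|$ over a bounded class is at most a constant times its uniform entropy integral \citep[Theorem~2.14.1]{VW1996}. Applied to $\cF$ and to its squares, this gives $\E(U+U')\le C$.

We also use Theorem~2.1 of \citet{VW2011}. For a suitably measurable class bounded by one whose members have $L^2(P)$ norm less than $\delta<1$, it bounds the expected supremum of $|\Gn|$ by a constant times $\mathcal J(\delta)+\mathcal J(\delta)^2/(\delta^2\sqrt n)$. Here $\mathcal J(\delta)$ is the uniform entropy integral up to $\delta$. Apply it to the rescaled functions $f-f_\circ-P(f-f_\circ)$. Centering adds only a logarithmic term to~\eqref{eq:entropy}, so $\mathcal J(\delta)\le C\delta^{1-\nu}$ and
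\begin{equation}\label{eq:local}
\E\sup_{\sigma(f-f_\circ)<\delta}|\Gn(f-f_\circ)|\le C\bigl(\delta^{1-\nu}+\delta^{-2\nu}n^{-1/2}\bigr).
\end{equation}
For large $\delta$ the same bound follows from $\E U\le C$.

Comparing the empirical criterion at $\widehat f$ and $f_\circ$ gives
\begin{equation}\label{eq:basic}
\sqrt n\,\cE^{\cF}(\widehat f)\le\Gn(\widehat f-f_\circ)+2sU'+2n^{-1/2}.
\end{equation}
For $f,f'\in\cF$, the midpoint lies in $\cF$, and
\[
H\{(f+f')/2\}=\tfrac12\{H(f)+H(f')\}+\tfrac s4\sigma^2(f-f').
\]
Since the left side is at most $\sup_{\cF}H$, we obtain from~\eqref{eq:basic} and $s\le1$ that
\[
\sigma^2(\widehat f-f_\circ)\le\frac2s\{\cE^{\cF}(\widehat f)+\cE^{\cF}(f_\circ)\}\le\frac2b(2U+2U'+3).
\]
By Markov's inequality there is $M_1\ge1$ such that, with probability at least $1-\epsilon/2$, we have $U'\le M_1$ and $\sigma(\widehat f-f_\circ)<M_1b^{-1/2}$.

Apply~\eqref{eq:local} with $\delta=M_1b^{-1/2}$. Because $n^{-1/2}\le b^{-2}$, its second term is at most $C/b$. Thus, on an event of probability at least $1-\epsilon$, we also have $|\Gn(\widehat f-f_\circ)|\le M_2b^{-(1-\nu)/2}$. Since $s\le1/b$, inequality~\eqref{eq:basic} gives a bound of the same order for $\sqrt n\,\cE^{\cF}(\widehat f)$. Finally,
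\[
|\widehat\sigma(\widehat f)-\sigma(f_\circ)|\le(U'/\sqrt n)^{1/2}+\sigma(\widehat f-f_\circ)\le2M_1b^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the pilot and apply Lemma~\ref{lem:stable} to $\cF=\cF_n$. Write $\widehat f=\widehat f_{\widehat\lambda}$ and $f_\circ=\widehat f_{\lambda_\circ}$. When $b_n\to\infty$, we have $\xi_n=o_P(\eta_n)$ uniformly in $P$.

Step 1: Validity. We have $P\widehat f\le\Psi(P)+r_n$. Therefore, with probability tending to one uniformly over $\cP_0$,
\begin{align*}
\sqrt n\{L_n-\Psi(P)\}&\le\Gn f_\circ-z\sigma(f_\circ)+(1+z)\xi_n+\sqrt n\,r_n-\eta_n\\
&\le\Gn f_\circ-z\sigma(f_\circ)-\eta_n/2.
\end{align*}
Given the pilot, $f_\circ$ is nonrandom. If $\sigma(f_\circ)\le\eta_n^2$, Chebyshev's inequality bounds the probability that the last expression is positive by $4\eta_n^2$. Otherwise, the Berry--Esseen theorem bounds it by $\alpha+CB\eta_n^{-2}n^{-1/2}$. This proves (i).

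Step 2: Comparison with the population problem. Put $\epsilon_n=r_n+s_n\rho_n(2B+\rho_n)$. For $\lambda\in\Lambda_n$, the value $H(\widehat f_\lambda)$ is within $\epsilon_n$ of
\[
V_P(\lambda)-s_n\|\phi_\lambda\|^2=\Psi(P)-s_nq(s_n)-\cE_{s_n}(\lambda).
\]
It follows that
\begin{equation}\label{eq:compare}
\cE_{s_n}(\lambda)\le\cE^{\cF_n}(\widehat f_\lambda)+\delta_n+2\epsilon_n,\qquad\lambda\in\Lambda_n.
\end{equation}
Under the hypotheses of (ii), $\sqrt n(\delta_n+\epsilon_n)=o_P(1)$. Taking $\lambda=\lambda_\circ$ gives $\cE_{s_n}(\lambda_\circ)/s_n=o_P(1)$. By Proposition~\ref{prop:geom}(ii) and $\rho_n=o_P(1)$, we get $\sigma(f_\circ-\phi^*)=o_P(1)$. Conditional Chebyshev then gives $\Gn f_\circ=\Gn\phi^*+o_P(1)$. Also $\widehat\sigma_n=\sigma(f_\circ)+o_P(1)=\sigma_*+o_P(1)$.

Step 3: The expansion. We have the exact decomposition
\begin{equation}\label{eq:decomp}
\sqrt n\{T_n-\Psi(P)\}=\Gn f_\circ+\Gn(\widehat f-f_\circ)+\sqrt n\{P\widehat f-V_P(\widehat\lambda)\}-\sqrt n\,R(\widehat\lambda).
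\end{equation}
By \eqref{eq:key} and \eqref{eq:compare},
\[
0\le\sqrt n\,R(\widehat\lambda)\le2b_n\{q(s_n)-q(2s_n)\}+2\sqrt n\,\cE^{\cF_n}(\widehat f)+o_P(1).
\]
Hence
\begin{equation}\label{eq:final}
\bigl|\sqrt n\{T_n-\Psi(P)\}-\Gn\phi^*\bigr|\le2b_n\{q(s_n)-q(2s_n)\}+2\xi_n+o_P(1),
\end{equation}
which proves (ii).

Step 4: Exceptional sizes. Put $\cN_P=\{n:q(s_n)-q(2s_n)>b_n^{-2}\}$. Outside this set, the first term on the right of~\eqref{eq:expansion} is at most $2/b_n$. Lemma~\ref{lem:count} with $g=q$ and $v=\sigma_*^2$ gives the count. The last assertion of (iii) follows from $q(s_n)\le\sigma_*^2$.

For (iv), the derivation of~\eqref{eq:final} applies with $b_n=b$ once $n\ge b^4$. The first term on its right tends to zero because $q$ has a finite limit at zero. By Lemma~\ref{lem:stable}, we can choose $b$ so that $P(2\xi_n>\epsilon/2)\le\epsilon$.
\end{proof}

\section{Policy classes}\label{s:policy}

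\begin{proof}[Proof of Theorem~\ref{thm:trial}]
Step 1: Construction. Let $m_n\le n/2$ be nondecreasing integers with $m_n\to\infty$ and $m_n/n\to0$. Let $k_N$ be the number of distinct values among $m_1,\dots,m_N$. Use the first $m_n$ observations to fit each $\mu_a$ by a universally $L^2$-consistent partitioning estimate with values in $[0,1]$ \citep[Theorem~4.2]{GKKW2002}. The fit depends on $n$ only through $m_n$. By overlap, $\|\widehat\mu-\mu\|_2=o_P(1)$ at every law.

Take $\Lambda_n=\Lambda$ and $\widehat f_\lambda=\lambda^\top\widehat\varphi$, with the known propensity. These scores are bounded by $B=1+1/\epsilon_0$. The functions $\widehat f_d=\sum_j\1\{d(X)=j\}\widehat\varphi_j$, $d\in\Pi$, have polynomial covering numbers, uniformly in the measure and in the fit. So Assumption~\ref{ass:fit} holds. We have $r_n=\delta_n=0$ by~\eqref{eq:dr}, and $\rho_n=o_P(1)$. Choose $m_n$ and $b_n$ to diverge so slowly that $9B^2k_Nb_N^2\le\omega_N$ for all $N\ge N_0$.

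Compute the estimator from the remaining $n'=n-m_n$ observations, with penalty $s_n=b_n/\sqrt n$. The effective constant $s_n\sqrt{n'}$ tends to infinity and is at most $(n')^{1/4}$. Hence Lemma~\ref{lem:stable} applies, and Step~1 of the preceding proof gives (i).

Step 2: The linear term. Inequality~\eqref{eq:compare} gives $\cE_{s_n}(\lambda_\circ)/s_n\le1/(n's_n)+2\rho_n(2B+\rho_n)=o_P(1)$. As before, $\sigma(f_\circ-\phi^*)=o_P(1)$ and $\widehat\sigma_n\to\sigma_*$. Since $m_n/n\to0$, the empirical process of $\phi^*$ on the $n'$ observations equals $\Gn\phi^*+o_P(1)$. By~\eqref{eq:decomp}, it remains to control $\sqrt n\,R(\widehat\lambda)$.

Step 3: The regret. For the fit from $m$ observations, put
\[
\widehat q_m(s)=\inf_\lambda\{R(\lambda)/s+\sigma^2(\widehat f_\lambda)\}.
\]
This random function is nonincreasing with values in $[0,B^2]$. Since $P\widehat f_\lambda=V_P(\lambda)$, the identity behind~\eqref{eq:key} applies with $\sigma^2(\widehat f_\lambda)$ in place of $\|\phi_\lambda\|^2$. It gives
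\[
\sqrt n\,R(\widehat\lambda)\le2b_n\{\widehat q_{m_n}(s_n)-\widehat q_{m_n}(2s_n)\}+o_P(1).
\]
Let $\cN_P$ be the set of $n$ for which the expectation of the difference in braces exceeds $b_n^{-2}$. Outside $\cN_P$, Markov's inequality gives $\sqrt n\,R(\widehat\lambda)=o_P(1)$. Apply Lemma~\ref{lem:count} to $g=\E\widehat q_m$ for each of the $k_N$ values of $m$. The set $\cN_P\cap[1,N]$ then meets at most $9B^2k_Nb_N^2$ octaves. This proves (ii).

Step 4: Finite classes. Let $\Delta>0$ be the smallest positive regret in $\Pi$, or any positive number if all policies are optimal. Each $\lambda$ has the form $(1-\iota)\lambda_0+\iota\lambda_1$, where $R(\lambda_0)=0$ and $R(\lambda)\ge\iota\Delta$. Moreover, $\sigma^2(\widehat f_\lambda)\ge\sigma^2(\widehat f_{\lambda_0})-4B^2\iota$. For $s\le\Delta/(4B^2)$, the infimum defining $\widehat q_m(s)$ can therefore be restricted to $R(\lambda)=0$, and it does not depend on $s$. So $\cN_P$ is finite, which proves (iii).
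\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:baire}]
Step 1: A compact family of laws. We first construct an eluder sequence, a standard device for infinite classes \citep{HX2024}. Put $\Pi_0=\Pi$. Given an infinite $\Pi_{i-1}$, choose a point $x_i$ at which its policies do not all agree. Choose a treatment $y_i$ such that $\Pi_i=\{d\in\Pi_{i-1}:d(x_i)=y_i\}$ is infinite, and choose $d_i\in\Pi_{i-1}\setminus\Pi_i$. The points $x_i$ are distinct, $d_i(x_l)=y_l$ for $l<i$, and $d_i(x_i)\ne y_i$. Write $y(x_i)=y_i$.

For $\theta\in\Theta=[0,1/4]^{\mathbb N}$, define $P_\theta$ as follows. Let $X=x_i$ with probability $2^{-i}$, $i\ge1$. Given $X=x_i$ and $A$, let $Y$ be Bernoulli with mean $1/2$ if $A=y_i$ and mean $1/2-\theta_i$ otherwise. Let $w_i(\lambda)$ be the probability that $\lambda$ assigns a treatment other than $y_i$ at $x_i$. Then
\[
V_{P_\theta}(\lambda)=\tfrac12-\sum_i2^{-i}\theta_iw_i(\lambda).
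\]
The values of $d_i$ tend to $1/2$, so $\Psi(P_\theta)=1/2$ for all $\theta$. Give $\Theta$ the product topology. It is compact and metrizable, and $\theta\mapsto P_\theta^n$ is continuous in total variation for each $n$.

Step 2: An efficient estimator is locally biased. Fix $\theta$ with $\theta_i=0$ for all $i\ge m$. Such points are dense in $\Theta$. If $\theta_i=0$, raising that coordinate to $t$ gives the law $(1+th_i)\,dP_\theta$, where
\[
h_i=-4\,\1\{X=x_i,A\ne y_i\}(Y-\tfrac12),\qquad\ip{\phi_\lambda}{h_i}=-2^{-i}w_i(\lambda).
\]
We claim that $\ip{\phi^*}{h_i}\ne0$ for some $i$ with $\theta_i=0$.

Suppose not. Take $\lambda_k$ with $R(\lambda_k)\to0$ and $\phi_{\lambda_k}\to\phi^*$. Then $w_i(\lambda_k)\to0$ for every $i$. This follows from the display when $\theta_i=0$, and from $R(\lambda_k)\to0$ when $\theta_i>0$. By bounded convergence,
\[
\phi^*=\1\{A=y(X)\}(Y-\tfrac12)/\pi_A(X).
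\]
The policy $d_m$ is optimal, so $\phi_{d_m}=\1\{A=d_m(X)\}(Y-\frac12)/\pi_A(X)$ lies in $\partial\Psi(P_\theta)$. Since $d_m(x_m)\ne y_m$,
\[
\ip{\phi^*}{\phi_{d_m}}=\tfrac14\E\biggl[\frac{\1\{d_m(X)=y(X)\}}{\pi_{y(X)}(X)}\biggr]
<\tfrac14\E\biggl[\frac1{\pi_{y(X)}(X)}\biggr]=\|\phi^*\|^2.
\]
This contradicts the minimum-norm property and proves the claim.

Fix such an $i$ and $c>0$. Let $\theta^{(n)}$ be $\theta$ with its $i$th coordinate raised to $c/\sqrt n$. Along the subsequence on which~\eqref{eq:eff} holds at $P_\theta$, Le Cam's third lemma gives
\begin{equation}\label{eq:shift}
\sqrt n(T_n-\tfrac12)\Rightarrow N\bigl(c\ip{\phi^*}{h_i},\sigma_*^2\bigr)\qquad\text{under }P_{\theta^{(n)}}^n.
\end{equation}

Step 3: Category. For each integer $M\ge1$, put
\[
U_M=\bigl\{\theta:P_\theta^n(\sqrt n\,|T_n-\tfrac12|\le M)<1/M\text{ for some }n\ge M\bigr\}.
\]
This set is open, by continuity in total variation. For a finitely supported $\theta$, take $c$ large in~\eqref{eq:shift}. Then $\theta^{(n)}\in U_M$ for all large $n$ in the subsequence, and $\theta^{(n)}\to\theta$. Hence $U_M$ is dense. By Baire's theorem some $\theta$ lies in every $U_M$, and $P_\theta$ has the stated property.
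\end{proof}

\section{Marginal-integral functionals}\label{s:mi}

Constants $C$ depend on the model bounds and, where relevant, on $c_0$ and the margin constants. The law of total variance and boundedness give
\begin{equation}\label{eq:tv}
\|\phi_\lambda\|^2=\Var(\lambda^\top u)+\E[\lambda^\top\Gamma\lambda],\qquad
|\Var(\lambda^\top u)-\Var(\bar u)|\le CR(\lambda).
\end{equation}
All pointwise optimizers below can be chosen measurably, since the criteria are measurable in $x$ and continuous on a compact simplex.

\begin{proof}[Proof of Proposition~\ref{prop:mi}]
Let $\sigma_0^2$ be the right side of~\eqref{eq:mi}, and let $\lambda^*(x)$ solve the inner minimization. By~\eqref{eq:tv}, $\sigma_0^2$ is the smallest value of $\|\phi_\lambda\|^2$ subject to $R(\lambda)=0$. So $q(s)\le\sigma_0^2$.

For any $\lambda$, let $\iota(x)$ be its mass outside $\cA^*(x)$. Moving this mass to an active branch gives zero regret and changes $\|\phi_\lambda\|^2$ by at most $C\E\iota$. Also $R(\lambda)\ge\E[\Delta_+\iota]$, with the convention $\infty\cdot0=0$. Therefore
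\[
R(\lambda)/s+\|\phi_\lambda\|^2\ge\sigma_0^2+\E[(\Delta_+/s-C)\iota]\ge\sigma_0^2-C\,P(\Delta_+\le Cs).
\]
Since $\Delta_+>0$, letting $s\downarrow0$ gives $\sigma_*=\sigma_0$. The displayed inequality then gives the bound on $\sigma_*^2-q(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mi}]
Step 1: Entropy and nuisance errors. Order the branches by their estimated gaps $g_{(1)}(x)\le\dots\le g_{(J)}(x)$ to $\max_l\widehat u_l(x)$, breaking ties by index. Let $S_j(x)$ contain the first $j$ branches, and put $\widehat w(x,S_0)=0$. Then
\[
\widehat f_{\lambda_t}=\sum_{j=1}^J\1\{g_{(j)}(X)\le t\}\,\{\widehat w(X,S_j)-\widehat w(X,S_{j-1})\}^\top\widehat\varphi.
\]
Each summand is a fixed bounded function times the indicator of a set that increases with $t$. These functions, together with $\widehat f_{\widetilde\lambda}$, therefore have covering numbers at most $(C/\epsilon)^{2J}$ in every $L^2(Q)$. Their convex hull satisfies~\eqref{eq:entropy}. Right continuity in $t$ shows that rational tolerances and rational mixing weights give the required countable subclass.

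Identity~\eqref{eq:dr} gives the bound on $r_n$. The score is Lipschitz in its nuisance values, so $\rho_n\le C(\|\widehat\mu-\mu\|_2+\|\widehat\pi-\pi\|_2)$. By~\eqref{eq:nuis} and Theorem~\ref{thm:main}, it remains to bound $\delta_n$. Write $s=s_n$ and $e_\Gamma(x)=\max_{j,l}|\widehat\Gamma_{jl}(x)-\Gamma_{jl}(x)|$.

Step 2: Part (i). Put $t=\|e\|_p^{p/(p+\gamma)}$, or $t=\|e\|_\infty$ if $p=\infty$. This value is used only in the proof. Markov's inequality gives
\[
P(e>t)\le t^\gamma,\qquad\E[e\1\{e>t\}]\le t^{1+\gamma},
\]
where both expressions refer to $X$, given the pilot. Every branch in $\widehat\cA_t$ has true gap at most $t+e$. Hence
\[
R(\lambda_t)\le2t\,P(\Delta_+\le2t)+2\E[e\1\{e>t\}]\le Ct^{1+\gamma}.
\]
Where $e\le t$, we have $\cA^*\subseteq\widehat\cA_t$, so $\lambda_t^\top\Gamma\lambda_t\le\lambda^{*\top}\Gamma\lambda^*+2e_\Gamma$. By~\eqref{eq:tv},
\[
\|\phi_{\lambda_t}\|^2-\sigma_*^2\le C\{R(\lambda_t)+t^\gamma+\|\widehat\Gamma-\Gamma\|_1\}.
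\]
Proposition~\ref{prop:mi} gives $\sigma_*^2-q(s)\le Cs^\gamma$. Combining these bounds,
\[
\sqrt n\,\delta_n\le\sqrt n\,\cE_s(\lambda_t)
\le C\bigl\{\sqrt n\,t^{1+\gamma}+b_nt^\gamma+b_n\|\widehat\Gamma-\Gamma\|_1+b_ns^\gamma\bigr\}.
\]
By~\eqref{eq:rate}, $t^{1+\gamma}=o_P(n^{-1/2})$. Since $b_n=n^{o(1)}$, every term is $o_P(1)$. Also $b_n\{\sigma_*^2-q(2s)\}\le Cb_ns^\gamma\to0$. Theorem~\ref{thm:main}(iii) gives efficiency along all $n$.

Step 3: Part (ii). On the simplex, put
\[
c_x(w)=\bar u(x)-w^\top u(x)+s\,w^\top\Gamma(x)w\ge0.
\]
Let $w_\circ(x)$ minimize $c_x$, and put $D(x)=c_x(\widetilde\lambda(x))-c_x(w_\circ(x))$. First-order optimality of $w_\circ$ gives $D\ge sc_0|\widetilde\lambda-w_\circ|^2$, in Euclidean norm. The coordinates of $\widetilde\lambda-w_\circ$ sum to zero, so optimality of $\widetilde\lambda$ for the fitted criterion gives
\[
D\le\sqrt J\,e\,|\widetilde\lambda-w_\circ|+2se_\Gamma\le\frac D2+\frac{Je^2}{2sc_0}+2se_\Gamma.
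\]
Thus $D\le Je^2/(sc_0)+4se_\Gamma$.

Put $\bar c(\lambda)=\E[c_X(\lambda(X))]$, which is at least $R(\lambda)$. By~\eqref{eq:tv}, for every $\lambda$,
\[
\bigl|R(\lambda)+s\|\phi_\lambda\|^2-\bar c(\lambda)-s\Var(\bar u)\bigr|\le Cs\,\bar c(\lambda).
\]
The minimum of $\bar c$ is $\bar c(w_\circ)\le Cs$. For large $n$ it follows that $\cE_s(\widetilde\lambda)\le2\E D+Cs^2$. Therefore
\[
\sqrt n\,\delta_n\le C\bigl\{n\|e\|_2^2/b_n+b_n\|\widehat\Gamma-\Gamma\|_1+b_n^2/\sqrt n\bigr\}=o_P(1),
\]
and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
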